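\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Complexity of Counting Words in Levenshtein Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of computing the size of a Levenshtein ball ({\sc \#Ball}), that is, the number of words within edit distance $r$ of one given word. The known exact algorithms take time exponential in $r$. We prove that {\sc \#Ball} is \#P-complete over every fixed alphabet with at least two letters.

The same holds for the insertion--deletion distance. For both distances the problem remains \#P-complete if we count only the words that have the same length as the center. In particular, it is \#P-complete to count the words that can be obtained from a binary word by $t$ deletions and $t$ insertions.

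The reduction takes a signed sum of ball sizes. After cancellation, the only words left come from shortest edit paths between the center and a shifted copy of the center. We design these paths so that they encode the vertex subsets of a graph.
\end{abstract}

\section{Introduction}

The Levenshtein ball of radius $r$ around a word $x$ consists of the words that can be obtained from $x$ by at most $r$ insertions, deletions and substitutions~\cite{Lev}. Its size enters the analysis of approximate search algorithms such as BLAST~\cite{Myers,CZ}, and bounds on the expected edit distance of random words~\cite{BS}. Unlike the size of a Hamming ball, it depends on the letters of the center. It is smallest for unary words~\cite{CPRWZ}.

The problem of computing this size ({\sc \#Ball}) was studied by Touzet~\cite{Touzet}. Her algorithm uses a deterministic Levenshtein automaton (see~\cite{SM}) and scales linearly with $|x|$, but the size of the automaton is exponential in $r$. The ball is also accepted by a nondeterministic automaton of polynomial size, so its size has a fully polynomial randomized approximation scheme by~\cite{ACJR}. To our knowledge it was open whether the exact size can be computed in polynomial time, even for an alphabet that is part of the input.

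Coding theory mostly uses the fixed-length version ({\sc \#FL-Ball}), in which only words of length $|x|$ are counted. Without substitutions this is the set of words obtained from $x$ by $t$ deletions and $t$ insertions. Sala and Dolecek~\cite{SD} gave a formula for its size when $t=1$ and upper bounds for larger $t$. Bar-Lev, Etzion and Yaakobi~\cite{BEY} determined the minimum, maximum and average size for $t=1$. Formulas for a few other combinations of errors are given in~\cite{AMN}; see~\cite[Table~1]{PZ} for a summary.

In this paper we determine the complexity of both problems. We prove that {\sc \#Ball} and {\sc \#FL-Ball} are \#P-complete, with or without substitutions, over every fixed alphabet with at least two letters (Theorem~\ref{thm:main}). Thus the formulas for small radii have no extension to all radii that can be evaluated in polynomial time, unless FP$=$\#P. One of our gadgets also shows that the expected edit distance between a word and a probabilistic word, studied in~\cite{JLYY,CHO}, is \#P-hard to compute (Corollary~\ref{cor:exp}).

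The main difficulty is that a reduction chooses only the center, and has no direct control over the words that are counted. To obtain such control, we place a long run of zeros near each end of the center. Most of the size of the ball depends polynomially on the length of one run or the other, and finite differences remove this part. The words that remain have two alignments with the center which are far apart. For a suitable radius these words can be described exactly. Their contributions depend on whether a third alignment, lying halfway between the first two, is cheap enough. The cost of the third alignment detects independent sets in a graph.

\section{Definitions and Terminology}\label{sec:def}

Fix an alphabet $\Sigma=\{0,\ldots,q-1\}$ with $q\geq2$, and fix $\theta\in\{0,1\}$. If $\theta=1$, then $d(u,v)$ is the least number of insertions, deletions and substitutions that transform $u$ into $v$. If $\theta=0$, then substitutions are not allowed. Given a word $x$ and an integer $0\leq r\leq|x|$, the problem {\sc \#Ball} asks for the number of $y\in\Sigma^*$ with $d(x,y)\leq r$. The problem {\sc \#FL-Ball} asks for the number of such $y$ with $|y|=|x|$.

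An \emph{alignment} of $u$ and $v$ is a lattice path from $(0,0)$ to $(|u|,|v|)$. A step $(1,0)$ is a deletion and a step $(0,1)$ is an insertion. A step $(1,1)$ is a \emph{match} if the two letters agree, and otherwise a substitution (allowed only if $\theta=1$). Steps other than matches are \emph{errors}. The \emph{cost} is the number of errors, and the minimum cost is $d(u,v)$. We write $y[i,j]$ for the word formed by letters $i+1,\ldots,j$ of $y$. We will use the following standard facts.
\begin{itemize}
\item[(D1)] Adding or removing a common prefix or suffix does not change the distance.
\item[(D2)] $d(uu',y)=\min_i\big(d(u,y[0,i])+d(u',y[i,|y|])\big)$.
\item[(D3)] Removing the first $p$ letters of both words, or the last $p$ letters of both, does not increase the distance. (An alignment through $(p,i)$ spends at least $|p-i|$ before this point, which pays for replacing $v[i,|v|]$ by $v[p,|v|]$.)
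\item[(D4)] For $i\leq i'\leq j'\leq j$ we have $d(u,y[i,j'])+d(u,y[i',j])\leq d(u,y[i,j])+d(u,y[i',j'])$. (This is the Monge property: the two paths on the right-hand side meet, and we exchange their tails.)
\end{itemize}

The next definitions let us treat both distances together. Let $u$ be a binary word with $|u|_0$ zeros and $|u|_1$ ones. Its \emph{width} is $\|u\|=|u|_0+\theta|u|_1$. The \emph{position} of a one is the width of the prefix preceding it. A binary word is determined by its width and the multiset of positions of its ones. Adding an element to this multiset, or removing one, takes a single operation (a substitution if $\theta=1$, an insertion or deletion if $\theta=0$). We write $u\sqsubseteq v$ if $\|u\|=\|v\|$ and the multiset of $u$ is contained in that of $v$. A word $w$ is \emph{between} $u$ and $v$ if $u\sqsubseteq w\sqsubseteq v$ or $v\sqsubseteq w\sqsubseteq u$.

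In an alignment of binary words $u$ and $v$, the \emph{shift} at the point $(i,j)$ is $\|u[0,i]\|-\|v[0,j]\|$. It changes only at errors, and by at most $1$ at each error. Define
$$
c(s,t,\delta)=\begin{cases}\max\{s+t,\ t+\delta,\ s-\delta\}&\mbox{if }\theta=1,\\ s+t+|\delta|&\mbox{if }\theta=0.\end{cases}
$$
For $s,t\geq0$ we have in both cases
\begin{equation}\label{eq:c}
\max\{s+t,\ t+\delta,\ s-\delta\}\leq c(s,t,\delta)\leq s+t+|\delta|.
\end{equation}

\begin{lemma}\label{lem:cost}
Let $u,v$ be binary words and let $\delta=\|u\|-\|v\|$. An alignment that leaves at least $s$ ones of $u$ and at least $t$ ones of $v$ unmatched has cost at least $c(s,t,\delta)$. There is an alignment of cost at most $c(|u|_1,|v|_1,\delta)$ along which the shift is monotone.
\end{lemma}

\begin{proof}
By symmetry assume $\delta\geq0$. Every error involves at most one letter $1$, so the cost is at least $s+t$. If $\theta=0$, there are also at least $\delta$ deletions of zeros. If $\theta=1$, there are at least $\delta$ deletions, and these involve no letter of $v$. This proves the lower bound.

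For the upper bound with $\theta=0$, delete $\delta$ zeros and all ones of $u$, and insert the ones of $v$. With $\theta=1$, delete $\delta$ letters of $u$, as many of them ones as possible, and finish by substitutions.
\end{proof}

\section{Basic gadgets}\label{sec:gadgets}

\subsection{The graph gadget}

We will reduce from counting the independent sets of a graph, which is \#P-complete~\cite{PB}. Let $G$ have vertex set $[n]$ and edges $e_1,\ldots,e_m$, where $m\geq1$. By adding an isolated vertex we may assume that $n$ is even. For $S\subseteq[n]$ let $g(S)=\max_i|e_i\cap S|$. Suppose that $G$ has $n_0$ isolated vertices and ${\rm IS}(G)$ independent sets. Counting the sets with $g(S)\geq1$ and those with $g(S)=2$ gives
\begin{equation}\label{eq:is}
\sum_{S\subseteq[n]}g(S)=(2^n-2^{n_0})+(2^n-{\rm IS}(G)).
\end{equation}

In the first gadget an optimal alignment selects an edge by selecting a shift. A similar selection mechanism is used in the conditional lower bounds for edit distance~\cite{BI,BK}. Let $\Lambda=2m+n$, $T=m\Lambda$, $C=2T+\Lambda$ and $A=2C$. Define two words of width $T$ by
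$$
(R,R')=(1^T,\,0^T)\ \mbox{ if }\theta=1,\qquad (R,R')=((001)^{T/2},\,1^{T/2}0^T)\ \mbox{ if }\theta=0.
$$
The words $\widetilde U$, $\widetilde V^+_S$ and $\widetilde V^-_S$ have width $(2n+1)A$. The word $\widetilde U$ has a one at position $vA+i\Lambda$ for every $i\in[m]$ and $v\in e_i$. For every $v\in S$, the word $\widetilde V^+_S$ has a one at position $vA$, and $\widetilde V^-_S$ has a one at position $(n+v)A$. There are no other ones. With a bar denoting reversal, let
$$
U=R\,0^{2C}\,\widetilde U\,0^{2C}\,\overline{R'},\qquad V^\pm_S=R'\,0^{2C}\,\widetilde V^\pm_S\,0^{2C}\,\overline{R},\qquad V=V^+_\emptyset=V^-_\emptyset.
$$

\begin{lemma}\label{lem:graph}
We have $d(U,V^-_S)=2T+2m+|S|$ and $d(U,V^+_S)=2T+2m+|S|-2g(S)$.
\end{lemma}

\begin{proof}
We first show that for $a\geq0$ and $a+t\geq0$,
\begin{equation}\label{eq:ramp}
d(R0^{a+t},R'0^a)\geq T,\quad\mbox{with equality if $t$ is even and $0\leq t\leq T$.}
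\end{equation}
For $\theta=1$ this follows from Lemma~\ref{lem:cost}. For $\theta=0$ the common subsequences are the words $1^i0^p$ with $i\leq T/2$ and $p\leq T+a+\min\{0,t-2i\}$. Their length is at most $T+a+t/2$, and this is attained when $t=2i$. The two words have total length $3T+2a+t$, which gives~\eqref{eq:ramp}.

For $|t|\leq C$, split the pair $(U,V^\pm_S)$ into the three pairs
\begin{equation}\label{eq:three}
(R0^{C+t},\ R'0^C),\qquad(0^{C-t}\widetilde U0^{C+t},\ 0^C\widetilde V^\pm_S0^C),\qquad(0^{C-t}\overline{R'},\ 0^C\overline R).
\end{equation}
For $t=i\Lambda$ each outer pair has distance $T$. The middle words have equal widths and $2m+|S|$ ones in total. For the sign $+$ they have $|e_i\cap S|$ positions of ones in common. This proves both upper bounds.

An optimal alignment therefore has cost at most $C$, and its shifts lie in $[-C,C]$. So it splits as in~\eqref{eq:three} for some $t$, and the outer pairs cost at least $2T$. Since $A-T>C$, the one at position $vA+i\Lambda$ of $\widetilde U$ can be matched only with a one at position $vA$ of $\widetilde V^\pm_S$, at shift $i\Lambda$. For the sign $-$ there is no such one, so the middle pair costs at least $2m+|S|$. For the sign $+$, if two of these matches have different shifts, then the middle pair costs at least $\Lambda\geq2m+|S|$. Otherwise there are at most $g(S)$ of them, and it costs at least $2m+|S|-2g(S)$.
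\end{proof}

Taking $\theta=1$, averaging over $S$ and using~\eqref{eq:is}, we obtain the following.

\begin{corollary}\label{cor:exp}
It is \#P-hard to compute the expected Levenshtein distance between two binary words when specified letters of the second word are replaced by independent uniform bits.
\end{corollary}

\subsection{Periodic separators}

A word $\pi$ is \emph{primitive} if it is not a proper power. Such a word occurs in $\pi\pi$ only as a prefix and as a suffix.

\begin{lemma}\label{lem:sep}
Let $\pi$ be primitive. If $d(u,u')+d(v,v')\leq E$, $|\pi|>2E$ and $p\geq E+3$, then
$$
d(u\pi^pv,\ u'\pi^pv')=d(u,u')+d(v,v').
$$
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear, so an optimal alignment has at most $E$ errors. One of the $p-2$ inner copies of $\pi$ in the first word is therefore aligned without errors with a factor of the second word. This factor starts within $E+\big||u|-|u'|\big|\leq2E<|\pi|$ letters of the corresponding copy of $\pi$. By primitivity it is that copy. Split the alignment there and apply (D1).
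\end{proof}

\subsection{Two runs of zeros}\label{sec:runs}

Fix a word $z$ and a radius $r$, and consider the centers
$$
x(N_1,N_2)=1\,0^{N_1}\,z\,0^{N_2}\,1.
$$
Let $B(N_1,N_2)$ be the answer to {\sc \#Ball} or to {\sc \#FL-Ball} for this center. We treat the two problems together. For {\sc \#FL-Ball}, all sums over $y$ and all sets of words $y$ below are restricted to words of the same length as the center.

A \emph{cut} of $y$ is a tuple $(i_1,j_1,i_2,j_2)$ with $0\leq i_1\leq j_1\leq i_2\leq j_2\leq|y|$. Its cost is
$$
d(1,y[0,i_1])+d(0^{N_1},y[i_1,j_1])+d(z,y[j_1,i_2])+d(0^{N_2},y[i_2,j_2])+d(1,y[j_2,|y|]).
$$
By (D2), the minimum cost of a cut is the distance of $y$ from the center. A cut \emph{obeys} the bounds $b=(I_1,J_1,I_2,J_2)\in\Z^4$ if
$$
i_1\leq I_1,\qquad j_1\geq J_1,\qquad i_2\leq I_2,\qquad j_2\geq J_2.
$$
Let $\chi(y,b)=1$ if some cut of cost at most $r$ obeys $b$, and let $\chi(y,b)=0$ otherwise. For $f\in\{0,1\}^4$ let $b^f=(I_1-f_1,J_1+f_2,I_2-f_3,J_2+f_4)$, and put
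$$
\psi(y,b)=\sum_{f\in\{0,1\}^4}(-1)^{f_1+f_2+f_3+f_4}\chi(y,b^f).
$$

\begin{lemma}\label{lem:two}
If $\psi(y,b)\neq0$, then among the cuts of cost at most $r$ that obey $b$ there is one with $(i_1,i_2)=(I_1,I_2)$ and one with $(j_1,j_2)=(J_1,J_2)$.
\end{lemma}

\begin{proof}
Fix $f_2,f_4$ for which the sum over $f_1,f_3$ is nonzero, and write this sum as $\chi_{00}-\chi_{10}-\chi_{01}+\chi_{11}$. By monotonicity, $\chi_{00}=1$, $\chi_{11}=0$ and $\chi_{10}=\chi_{01}$. If $\chi_{10}=\chi_{01}=0$, a witness for $\chi_{00}$ has $(i_1,i_2)=(I_1,I_2)$.

Otherwise take witnesses for $\chi_{10}$ and $\chi_{01}$. Since $\chi_{11}=0$, the first has $i_2=I_2$, the second has $i_1=I_1$, and their coordinatewise minimum has cost greater than $r$. By (D4), the coordinatewise minimum and maximum have total cost at most $2r$. Hence the maximum is the required cut. The second cut is obtained by reversing all words.
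\end{proof}

In particular $\psi(y,b)=0$ unless $b\in[0,|y|]^4$. The sum of $\psi(y,b)$ over this box telescopes to $\chi(y,(|y|,0,|y|,0))$, which indicates whether $y$ is in the ball. Define the \emph{spreads} of $b$ by
$$
\sigma_1=N_1+I_1-J_1,\qquad\sigma_2=N_2+I_2-J_2.
$$
Let $B_{\sigma_1,\sigma_2}(N_1,N_2)$ be the sum of $\psi(y,b)$ over all $(y,b)$ with these spreads. Then $B=\sum_{\sigma_1,\sigma_2}B_{\sigma_1,\sigma_2}$.

\begin{lemma}\label{lem:poly}
Fix $\sigma_1,\sigma_2$ and $N_2$. For $N_1\geq\max\{\sigma_1,0\}$, the value $B_{\sigma_1,\sigma_2}(N_1,N_2)$ is given by a polynomial in $N_1$ of degree at most $r$. The same holds with the two runs exchanged.
\end{lemma}

\begin{proof}
Write $y=uvu'$ with $|u|=I_1$ and $|v|=J_1-I_1=N_1-\sigma_1$. In every cut obeying one of the bounds $b^f$, the factor $v$ lies inside $y[i_1,j_1]$. Measure $j_1,i_2,j_2,I_2,J_2$ from the start of $u'$. Then only the second term in the cost of such a cut can depend on $v$ or $N_1$.

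If a word $v'$ has length $N_1+\Delta$ and $\kappa'$ nonzero letters, then
$$
d(0^{N_1},v')=\begin{cases}\max\{0,\Delta\}+\max\{0,\kappa'-\Delta\}&\mbox{if }\theta=1,\\ \kappa'+|\Delta-\kappa'|&\mbox{if }\theta=0.\end{cases}
$$
This depends only on $\Delta$ and $\kappa'$, and it is at least $\kappa'$. Now fix $u$, $u'$ and the relative bounds $I_2,J_2$. Since $|v|-N_1$ is fixed, $\psi(y,b)$ depends on $v$ and $N_1$ only through the number $\kappa$ of nonzero letters of $v$, and it vanishes for $\kappa>r$. The length restriction for {\sc \#FL-Ball} does not depend on $v$ or $N_1$. Hence
$$
B_{\sigma_1,\sigma_2}(N_1,N_2)=\sum_{\kappa=0}^r\binom{N_1-\sigma_1}{\kappa}(q-1)^\kappa\lambda_\kappa,
$$
where the $\lambda_\kappa$ do not depend on $N_1$. The second statement follows by reversal.
\end{proof}

For an integer $N\geq0$ consider the finite difference
\begin{equation}\label{eq:F}
F=\sum_{i=0}^{r+1}\sum_{j=0}^{r+1}(-1)^{i+j}\binom{r+1}{i}\binom{r+1}{j}B(N+i,N+j).
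\end{equation}
It can be computed with $(r+2)^2$ oracle calls. By Lemma~\ref{lem:poly}, the terms $B_{\sigma_1,\sigma_2}$ with $\sigma_1\leq N$ or $\sigma_2\leq N$ contribute zero to $F$.

\section{{\sc \#Ball} and {\sc \#FL-Ball} are \#P-complete}\label{sec:main}

Both problems are in \#P, because $d$ is computable in polynomial time and every word in the ball has length at most $2|x|$.

\begin{theorem}\label{thm:main}
For every fixed $q\geq2$ and $\theta\in\{0,1\}$, the problems {\sc \#Ball} and {\sc \#FL-Ball} are \#P-complete under polynomial time Turing reductions. For every fixed $\eta>0$, this holds even if the center $x$ is binary and $r\leq|x|^\eta$.
\end{theorem}

We first construct the center and evaluate~\eqref{eq:F} for it. The theorem is proved in Section~\ref{sec:proof}.

\subsection{Construction of the center}

Take the words of Lemma~\ref{lem:graph}, and let $Q=|U|_1+|V^+_{[n]}|_1$. The number $Q$ is even because $n$ is even. Put
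$$
s=20Q,\qquad K=(10^s)^s,\qquad O=0^{\|U\|},\qquad D=2+4s+2Q,\qquad H=1000(D+\|KO\|),
$$
$$
L=2H,\qquad h=H-\theta,\qquad N=L-\theta,\qquad r=N+1+D/2,\qquad P_0=H/4.
$$
Note that $D/2$ is odd and $L\leq r\leq L+1+D/2$. For a binary word $u$ of width $\|U\|$, let $\langle u\rangle$ be the word $0^{H/2}Ku$ padded on the right with zeros to width $h$.

Fix a sign $\pm$ and an integer $M\geq2r$. Let $b_1,\ldots,b_\ell$, where $\ell=4M+5$, be the sequence of \emph{blocks}
$$
\underbrace{0^h,\ldots,0^h}_{M},\ \underbrace{\langle O\rangle,\ldots,\langle O\rangle}_{M},\
\langle V\rangle,\ \langle U\rangle,\ \langle V^\pm_{[n]}\rangle,\ \langle U\rangle,\ \langle V\rangle,\
\underbrace{\langle O\rangle,\ldots,\langle O\rangle}_{M},\ \underbrace{0^h,\ldots,0^h}_{M}.
$$
For an integer $P\in[P_0,2H]$ define the center $x$, and the word $z$ of Section~\ref{sec:runs}, by
$$
x=(10^N)^P\ 1b_11b_21\cdots1b_\ell1\ (0^N1)^{P_0}=1\,0^N\,z\,0^N\,1.
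$$
The ones displayed in this formula have positions divisible by $H$. The position of a one inside a block is at distance at least $H/3$ from every multiple of $H$.

We compare the prefix $X=10^Nz$ of $x$ with the suffix $X'=z0^N1$. Each of them is a sequence of \emph{segments}, separated and enclosed by single ones which we call \emph{markers}. From left to right, the pairs of corresponding segments of $X$ and $X'$ are
\begin{equation}\label{eq:segments}
\underbrace{(0^N,0^N)}_{P-1\ \rm times},\quad(0^N,0^h10^h),\quad\underbrace{(b_{i-1},b_{i+1})}_{i=2,\ldots,\ell-1},\quad(0^h10^h,0^N),\quad\underbrace{(0^N,0^N)}_{P_0-1\ \rm times}.
\end{equation}
The two words in each pair are comparable under $\sqsubseteq$. The absolute differences between their numbers of ones add up to $2+4s+2Q=D$.

Let $W$ be the set of words obtained by keeping the markers and choosing, for each pair in~\eqref{eq:segments}, a segment between the two words of the pair. For $w\in W$ we use the following notation.
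\begin{itemize}
\item $w_i$ is the segment chosen between $b_{i-1}$ and $b_{i+1}$.
\item $\varepsilon,\varepsilon'\in\{0,1\}$ are the numbers of ones in the segments chosen for $(0^N,0^h10^h)$ and $(0^h10^h,0^N)$.
\item $a(w)\in[0,D]$ is the total number of ones added or removed in passing from $X$ to $w$.
\item $\mu(w)=d(1b_21b_31\cdots1b_{\ell-1}1,\ 1w_21w_31\cdots1w_{\ell-1}1)$.
\item $\gamma(w)=g(S)+g(S')+2$, where $w_{2M+2}=\langle V^\pm_S\rangle$ and $w_{2M+4}=\langle V^\pm_{S'}\rangle$.
\end{itemize}
Keeping $S$, $S'$ and all other segments gives a bijection $w^+\leftrightarrow w^-$ between the sets $W$ for the two signs. It preserves $|w|$, $\varepsilon$, $\varepsilon'$, $a(w)$ and $\gamma(w)$.

\begin{lemma}\label{lem:mu}
We have $\mu(w^\pm)\leq2D$ and $\mu(w^-)-\mu(w^+)=2\gamma(w^\pm)$.
\end{lemma}

\begin{proof}
For $i\in\{M,M+1,3M+5,3M+6\}$ we have $d(b_i,w_i)\leq s$. For the seven indices $2M\leq i\leq2M+6$ we have $d(b_i,w_i)\leq Q$. For all other $i$ we have $w_i=b_i$. Thus $\mu(w)\leq4s+7Q\leq2D$.

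The word $\langle O\rangle1$ is primitive, since its first run of zeros is longer than all the others. Two applications of Lemma~\ref{lem:sep}, with this word and $E=2D$, write $\mu(w)$ as a sum of three distances. The outer two are the same for $w^+$ and $w^-$, and the middle one comes from the seven central blocks. Each of these blocks contains $K$. By Lemma~\ref{lem:sep} with $\pi=10^s$ and $E=7Q$, and by (D1), the middle distance equals $\sum_{i=2M}^{2M+6}d(b_i,w_i)$. The only terms that depend on the sign are $d(U,V^\pm_S)$, $d(V^\pm_{[n]},U)$ and $d(U,V^\pm_{S'})$. Now apply Lemma~\ref{lem:graph}, noting that $g([n])=2$.
\end{proof}

\subsection{The words that survive the cancellation}

Two alignments of a word with the center compose to an alignment of the center with itself (compare the self-edit distance of~\cite{CKW}). The next lemma describes the alignments of this kind that we will meet.

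\begin{lemma}\label{lem:self}
\begin{itemize}
\item[(a)] We have $d(X,X')=D$. A word $w\in\Sigma^*$ satisfies $d(X,w)+d(w,X')=D$ if and only if $w\in W$, and then $d(X,w)=a(w)$.
\item[(b)] Let $N_1,N_2\geq N$ and $N<\sigma_1,\sigma_2\leq N+1+D$. Let $Z$ be $0^{N_1}z0^{N_2}$ without its last $\sigma_2$ letters, and let $Z'$ be $0^{N_1}z0^{N_2}$ without its first $\sigma_1$ letters. If $d(Z,Z')\leq D$, then $d(Z,Z')=D$, $\sigma_1>N_1$ and $\sigma_2>N_2$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{slot} is a multiple of $H$, or an open interval between consecutive multiples of $H$. Ones of $X$ and $X'$ whose positions lie in different slots are at least $H/3$ apart. The absolute difference between the numbers of ones of $X$ and of $X'$ in a slot, summed over all slots, is $D$.

(a) An alignment of cost at most $D$ matches ones only within slots, and so leaves at least $D$ ones unmatched. Hence $d(X,X')\geq D$. For $w\in W$ we have $d(X,w)\leq a(w)$ and $d(w,X')\leq D-a(w)$, so all three bounds are equalities.

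Conversely, take a sequence of $D$ operations that leads from $X$ to $X'$ through $w$. Following the letters through the sequence gives an alignment of $X$ and $X'$ of cost at most $D$. It leaves at least $D$ ones unmatched. Therefore every operation removes a one of $X$ or creates a one of $X'$, and no letter is touched twice. Moreover, in every slot all ones on the side with fewer ones (on both sides, in case of a tie) are matched.

It follows that the markers are untouched, and that within a segment the operations only create ones or only remove ones. Corresponding segments have equal widths, so for $\theta=1$ these operations are all substitutions. Thus for both values of $\theta$ each segment changes monotonically with respect to $\sqsubseteq$. Hence $w\in W$.

(b) The ones of $Z$ and $Z'$ come from $z$. Regard them as ones of $X=10^Nz$ and of $X'=z0^N1$, respectively. The prefix removed from $Z'$ contains at most one letter $1$, so its width differs from $L$ by at most $D+1$. In an alignment of $Z$ and $Z'$ of cost at most $D$, two matched ones therefore have positions in $X$ and $X'$ that differ by at most $2D+1$. So they lie in the same slot.

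The word $Z$ lacks the first one of $X$, and it lacks the last one of $X$ exactly when $\sigma_2>N_2$. The word $Z'$ lacks the last one of $X'$, and it lacks the first one of $X'$ exactly when $\sigma_1>N_1$. No other ones are missing. Thus at least $D$ ones are unmatched, and at least $D+1$ if $\sigma_1\leq N_1$ or $\sigma_2\leq N_2$.
\end{proof}

Let
$$
Y=\{0^jw0^k:\ w\in W,\ \ 0\leq j,k\leq N,\ \ k-j=a(w)-D/2\},
$$
with the additional restriction $|y|=|x|$ in the case of {\sc \#FL-Ball}. Note that $|j-k|\leq D/2$. For $y=0^jw0^k\in Y$ put
$$
b_y=(j+1,\ j,\ |y|-k,\ |y|-k-1).
$$

\begin{lemma}\label{lem:survive}
The finite difference~\eqref{eq:F} satisfies $F=\sum_{y\in Y}\psi(y,b_y)$, where $\psi$ refers to the center $x=x(N,N)$.
\end{lemma}

\begin{proof}
Consider a nonzero term $\psi(y,b)$ for a center $x(N_1,N_2)$ with $N_1,N_2\geq N$ and $\sigma_1,\sigma_2\geq N+1$. By Lemma~\ref{lem:poly} it suffices to show that $N_1=N_2=N$, $y\in Y$ and $b=b_y$. (Both spreads of $b_y$ are $N+1$.) By Lemma~\ref{lem:two} and (D2),
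\begin{align}
d(1,y[0,I_1])+d(0^{N_1}z,y[I_1,I_2])+d(0^{N_2}1,y[I_2,|y|])&\leq r,\label{eq:first}\\
d(10^{N_1},y[0,J_1])+d(z0^{N_2},y[J_1,J_2])+d(1,y[J_2,|y|])&\leq r.\label{eq:second}
\end{align}
Comparing lengths, the two first terms add up to at least $(I_1-1)+(N_1+1-J_1)=\sigma_1$. Similarly, the two last terms add up to at least $\sigma_2$. In particular $\sigma_1,\sigma_2\leq N+1+D$.

Each of $I_1,J_1,I_2,J_2$ is within $r$ of the corresponding boundary in the center, and $|z|>2r$. So we can define
$$
v=y[\max\{I_1,J_1\},\ \min\{I_2,J_2\}].
$$
Use (D3) to shorten the pairs in the two middle terms until the second word of each is $v$. The first words become the words $Z$ and $Z'$ of Lemma~\ref{lem:self}(b), except that the common prefix $0^{J_1-I_1}$ is missing if $J_1>I_1$, and the common suffix $0^{J_2-I_2}$ is missing if $J_2>I_2$. By the triangle inequality and (D1), the middle terms add up to at least $d(Z,Z')$. Hence
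$$
\sigma_1+\sigma_2+d(Z,Z')\leq2r=2(N+1)+D.
$$
Lemma~\ref{lem:self}(b) now gives $d(Z,Z')=D$, $\sigma_1=\sigma_2=N+1$ and $N_1=N_2=N$. All the inequalities we have used are therefore equalities.

We have $I_1=J_1+1$ and $I_2=J_2+1$. Write $y=u\alpha v\alpha'u'$, where $|u|=J_1$ and $\alpha,\alpha'$ are letters. Equality in the first terms means that $u\alpha$ contains a one and that $u$ is a subsequence of $10^N$. Suppose that $u$ contains a one. Then lowering $i_1$ from $I_1$ to $I_1-1$ decreases the first term in the cost of a cut by $1$, and increases the second by at most $1$. So $\chi(y,b^f)$ does not depend on $f_1$ and $\psi(y,b)=0$, a contradiction.

Therefore $u=0^j$ with $j\leq N$, and $\alpha=1$. In the same way $u'=0^k$ with $k\leq N$, and $\alpha'=1$. We have $X=1Z1$ and $X'=1Z'1$, so $w=1v1$ satisfies $d(X,w)+d(w,X')=D$. By Lemma~\ref{lem:self}(a), $w\in W$. Finally, equality in~\eqref{eq:first} reads $j+a(w)+(N+1-k)=r$, that is, $k-j=a(w)-D/2$.
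\end{proof}

\subsection{The contribution of a surviving word}

For $w\in W$ and integers $j,k$ with $k-j=a(w)-D/2$, define
\begin{equation}\label{eq:nu}
\nu=c(P+1-\varepsilon,\ P,\ H-j)+\mu(w)+c(P_0+1-\varepsilon',\ P_0,\ H-k).
\end{equation}
By~\eqref{eq:c} we have $\nu\geq P+P_0+|H-j|+|H-k|$. Since $P+P_0\geq H/2$ and $|j-k|\leq D/2$,
\begin{equation}\label{eq:range}
\nu\leq r\quad\mbox{implies}\quad H/8\leq j,k\leq15H/8\ \mbox{ and }\ P<2H.
\end{equation}

Now let $y=0^jw0^k\in Y$, and write $\nu(y)$ for~\eqref{eq:nu}. The \emph{level} at a point of an alignment of $x$ and $y$ is $j$ plus the shift. The level starts at $j$ and ends at $L-k$. If a one at position $p$ of $x$ is matched with a one at position $p'$ of $w$, the level of the match is $p-p'$. An alignment is \emph{narrow} if all its levels lie strictly between $0$ and $L$. Otherwise it has a point of level $0$ or $L$, and we call it \emph{wide}. Reversing the words exchanges the roles of the two ends and replaces level $t$ by $L-t$.

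We say that an alignment obeys a tuple of bounds if it passes through the points
$$
(1,i_1),\quad(N+1,j_1),\quad(|x|-N-1,i_2),\quad(|x|-1,j_2)
$$
for some cut that obeys these bounds. Thus $\chi(y,b_y^f)=1$ if and only if some alignment of cost at most $r$ obeys $b_y^f$.

The \emph{left rungs} of $x$ are its ones at positions $iL$ for $0\leq i\leq P$. The left rungs of $w$ are its ones at positions $iL$ for $0\leq i\leq P-1$. We call $i$ the index of the rung. There are no other ones before or between the left rungs. Right rungs are defined symmetrically, with $P_0$ in place of $P$.

\begin{lemma}\label{lem:narrow}
A narrow alignment obeys $b_y^f$ for every $f$. There is a narrow alignment of cost at most $r$ if and only if $\nu(y)\leq r$.
\end{lemma}

\begin{proof}
At a point $(1,i_1)$ of positive level we have $\|y[0,i_1]\|\leq j+\theta-1$, so $i_1\leq j$. At a point $(N+1,j_1)$ of level below $L$ we have $\|y[0,j_1]\|\geq j+1$, so $j_1\geq j+1$. The right end is symmetric, which proves the first statement.

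Take a narrow alignment of cost at most $r$. At least one of the ones of $x$ at positions $PL+iH$, $1\leq i\leq r+1$, is matched. All ones of $w$ up to position $PL+(r+1)H$ lie at multiples of $H$, so this match has level $H$. For the same reason a left rung can be matched only at level $H$. The only such possibility pairs the rung of $x$ of index $P$ with a one of $w$ at position $PL-H$, which exists only if $\varepsilon=1$. By Lemma~\ref{lem:cost}, the part of the alignment before our match costs at least the first term of~\eqref{eq:nu}. The right end gives the last term in the same way. By (D1), the remaining part costs at least $\mu(w)$. Thus $\nu(y)\leq r$.

Conversely, suppose that $\nu(y)\leq r$. Align the two factors in the definition of $\mu(w)$ optimally. The levels in this part lie in $[H-2D,H+2D]$. If $\varepsilon=1$, the prefixes of $x$ and $y$ preceding these factors both end with $10^h$, and we match these copies. What is left of the prefixes has $P+1-\varepsilon$ and $P$ ones, respectively, and width difference $H-j$. Align it as in Lemma~\ref{lem:cost}, so that the level moves monotonically from $j$ to $H$. Treat the right end in the same way. The total cost is at most $\nu(y)$, and the alignment is narrow by~\eqref{eq:range}.
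\end{proof}

Let $\chi^*(y,f)$ indicate whether some \emph{wide} alignment of cost at most $r$ obeys $b_y^f$, and let
$$
\psi^*(y)=\sum_{f\in\{0,1\}^4}(-1)^{f_1+f_2+f_3+f_4}\chi^*(y,f).
$$
Changing $P$ changes only the number of initial segments $0^N$ in $w$. This identifies the sets $Y$ for different values of $P$.

\begin{lemma}\label{lem:wide}
The value $\psi^*(y)$ does not depend on $P$. If $\nu(y)\leq r$, then $\psi^*(y)=-1$.
\end{lemma}

\begin{proof}
A \emph{left anchor} of an alignment consists of two consecutive left rungs of $x$, both of positive index, that are matched with two consecutive left rungs of $w$ at level $0$ or $L$. Right anchors are defined symmetrically.

\begin{claim}
Every wide alignment of cost at most $r$ has a left anchor and a right anchor.
\end{claim}

\begin{proof}[Proof of Claim]
Every level $t$ of the alignment satisfies $|t-j|+|t-(L-k)|\leq r$, and hence $-D\leq t\leq L+D$. So if a left rung of $x$ or $w$ with index in $[2,P-3]$ is matched, then it is matched with a left rung, at level $0$ or $L$.

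Suppose that some point has level $0$, and let $p$ be the width of the prefix of $x$ at this point. By Lemma~\ref{lem:cost} and~\eqref{eq:c}, the part before the point costs at least $j$ plus the number of unmatched ones of $x$ in that part. The part after it costs at least $L-k$ plus the number of unmatched ones of $y$ in that part. Since $r-(j+L-k)\leq D+1$, at most $D+1$ ones are unmatched among those of $x$ with position below $p$ and those of $w$ with position above $p$.

If instead the point has level $L$, the same argument applies to the ones of $w$ with position below $p-L$ and the ones of $x$ with position above $p$.

In either case, one of the two words has at least $(P-6)/2\geq3(D+2)$ consecutive left rungs with indices in $[2,P-3]$, of which at most $D+1$ are unmatched. So three consecutive rungs are matched. Their levels cannot alternate between $0$ and $L$, because $2L>r$. Two consecutive matches of equal level form a left anchor. The right end is symmetric.
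\end{proof}

Take a wide alignment of cost at most $r$. To increase $P$ by one, insert a copy of $0^N1$ into both words just after the first match of a left anchor, and align the two copies without errors. To decrease $P$ by one, remove the part of the alignment that follows the first match of the anchor, up to and including the second match. Neither operation increases the cost. The alignment stays wide, since the first match is kept. It still obeys the bounds $b_y^f$ that it obeyed before, since the change lies between the two left points and the two right points of the cut. Hence $\chi^*(y,f)$ does not depend on $P$.

Now suppose that $\nu(y)\leq r$. We show that
\begin{equation}\label{eq:chi}
\chi^*(y,f)=1\quad\mbox{if and only if}\quad f_1=f_3=0\ \mbox{ or }\ f_2=f_4=0.
\end{equation}
Write $x=X0^N1$. Insert $0^j$, align $X$ with $w$ segment by segment, and turn $0^N1$ into $0^k$ by deletions. This wide alignment has cost $j+a(w)+N+1-k=r$, and it obeys $b_y^f$ whenever $f_1=f_3=0$. Its mirror image, which aligns $X'$ with $w$, covers the case $f_2=f_4=0$.

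For the converse, take a wide alignment of cost at most $r$ that obeys $b_y^f$, and choose a left and a right anchor. If their levels differ, the cost is at least $j+L+k$ or at least $(L-j)+L+(L-k)$. Both numbers exceed $r$ by~\eqref{eq:range}.

Suppose that both levels are $0$. Splitting at the anchors gives three parts. For some $i,i'\geq0$, the outer parts align the pairs
$$
\big((10^N)^i1,\ \ 0^j(10^N)^i1\big)\qquad\mbox{and}\qquad\big(1(0^N1)^{i'+1},\ \ 1(0^N1)^{i'}0^k\big).
$$
Comparing lengths, they cost at least $j$ and $N+1-k$. By (D1), the middle part costs at least $d(X,w)=a(w)$. These bounds add up to $r$. So all errors of the first part are insertions, and all errors of the last part are deletions.

The first letter of $x$ is therefore matched with the first letter of $w$, which forces $f_1=0$. In the last part all ones of $w$ are matched, and none is matched with the last letter of $x$ because $k\geq1$. So the last letter of $w$ is matched with the last letter of $z$, which forces $f_3=0$. Symmetrically, if both levels are $L$, then $f_2=f_4=0$. This proves~\eqref{eq:chi}, and inclusion--exclusion gives $\psi^*(y)=0+0-1$.
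\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $y\in Y$. If $\nu(y)>r$, then Lemma~\ref{lem:narrow} gives $\psi(y,b_y)=\psi^*(y)$. If $\nu(y)\leq r$, then all sixteen values $\chi(y,b_y^f)$ equal $1$, so $\psi(y,b_y)=0=\psi^*(y)+1$ by Lemma~\ref{lem:wide}.

For a given sign and parameter $P$, write $F^\pm(P)$ for~\eqref{eq:F}, and let $\Gamma^\pm(P)$ be the number of $y\in Y$ with $\nu(y)\leq r$. By Lemma~\ref{lem:survive},
$$
F^\pm(P)=\Gamma^\pm(P)+\sum_{y\in Y}\psi^*(y).
$$
The sum does not depend on $P$ by Lemma~\ref{lem:wide}, and $\Gamma^\pm(2H)=0$ by~\eqref{eq:range}. Hence the oracle gives us
$$
\Gamma^\pm(P)=F^\pm(P)-F^\pm(2H).
$$
By~\eqref{eq:range}, the conditions $0\leq j,k\leq N$ follow from $\nu\leq r$, so we may ignore them when we count. We show how to obtain $\sum_{w\in W}\gamma(w)$ for each of the two problems. Write $e=a(w)-D/2$, so that $k=j+e$.

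\begin{description}
\item[Case 1: {\sc \#Ball}.] Take $P=P_0$, fix $w$, and write $\nu=\varphi(j)+\mu(w)$. The function $\varphi$ is the same for $w^+$ and $w^-$. For $|j-H|\leq P_0+D$, inequality~\eqref{eq:c} gives
$$
\varphi(j)\leq6P_0+2+5D/2\leq r-2D,
$$
so all these $j$ are counted for both signs. For $|j-H|\geq P_0+D$, the numbers $H-j$ and $H-k$ have the same sign and absolute value at least $P_0+1$. In this range every step of $j$ away from $H$ increases $\varphi$ by exactly $2$. So lowering $\mu$ by $2\gamma(w)$ adds $\gamma(w)$ values of $j$ on each side. By Lemma~\ref{lem:mu},
$$
\Gamma^+(P_0)-\Gamma^-(P_0)=2\sum_{w\in W}\gamma(w).
$$

\item[Case 2: {\sc \#FL-Ball}.] Now $j+k=|x|-|w|$ and $k-j=e$. These equations do not depend on $P$ or on the sign. They have an integer solution, necessarily unique, if and only if $|x|-|w|+e$ is even.

If $\theta=1$, then $|x|-|w|=2H$, so the condition is that $e$ is even. When all other segments are fixed, this holds for exactly one value of $\varepsilon$. If $\theta=0$, then $|x|-|w|\equiv N+1+a(w)\pmod 2$. Since $N$ is even and $D/2$ is odd, the condition always holds.

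Fix $w$ for which there is a solution. We have $\big||x|-|w|-(N+1)\big|\leq D$, and so $|j-H|,|k-H|\leq D$. Thus $\nu$ increases by exactly $2$ when $P$ increases by $1$. For $P=P_0$ we have $\nu\leq H+2+4D\leq r$, and for $P=2H$ we have $\nu>r$. So lowering $\mu$ by $2\gamma(w)$ adds $\gamma(w)$ values of $P$ with $\nu\leq r$. Since $\gamma(w)$ does not depend on $\varepsilon$, Lemma~\ref{lem:mu} gives
$$
\sum_{P=P_0}^{2H}\big(\Gamma^+(P)-\Gamma^-(P)\big)=2^{-\theta}\sum_{w\in W}\gamma(w).
$$
\end{description}

In both cases we have computed
$$
\sum_{w\in W}\gamma(w)=2|W|\Big(1+2^{-n}\sum_{S\subseteq[n]}g(S)\Big).
$$
The number $|W|$ is the product, over all pairs in~\eqref{eq:segments} and all positions, of one plus the absolute difference of the two multiplicities of that position. So we obtain $\sum_Sg(S)$, and then ${\rm IS}(G)$ from~\eqref{eq:is}.

Take $M=(2r)^{\lceil1/\eta\rceil}$. The number of oracle calls and the lengths of the centers are polynomial in the size of $G$. Every center is binary and has length at least $M$, so the required bound on the radius holds. This proves Theorem~\ref{thm:main}. \qed

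\medskip

For $\theta=0$ the radius $r=2H+1+D/2$ is even, say $r=2t$. A word $y$ of length $|x|$ then satisfies $d(x,y)\leq r$ if and only if $x$ and $y$ have a common subsequence of length $|x|-t$. This gives the following.

\begin{corollary}
Over every fixed alphabet with at least two letters, given $x$ and $t$, it is \#P-complete to count the words obtainable from $x$ by $t$ deletions and $t$ insertions. Given $x$ and $k$, it is \#P-hard to compute the probability that a uniformly random word of length $|x|$ has a common subsequence of length $k$ with $x$.
\end{corollary}

\end{document}
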